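\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Picent}{Picent}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}

\title{A formula for Picent of blocks with normal defect group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine $\Picent(b)$ for every block $b$ with normal defect group and abelian inertial quotient. The defect group need not be abelian. The same formula holds for inertial quotients of order less than $p$ and, subject to a condition on Fermat and Mersenne primes, for nilpotent ones. For an arbitrary inertial quotient it describes a normal subgroup of index prime to $p$. We deduce that an abelian inertial quotient forces $\Picent$ to be trivial, for all blocks with normal abelian defect group, precisely when its Sylow subgroups are homocyclic.
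\end{abstract}

\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\cO$ whose residue field $k$ is algebraically closed of characteristic $p$. Its field of fractions $K$ is assumed to have characteristic zero and to contain enough roots of unity for the finite groups under discussion. All blocks are blocks of group algebras over $\cO$. The invertible bimodules of a block $b$, up to isomorphism, form its Picard group $\Pic(b)$. This group acts on the set $\Irr(b)$ of irreducible characters of $b$, and $\Picent(b)$ is the kernel of the action.

Eaton and Livesey~\cite{EL} found $\Picent$ to be trivial for several families of $2$-blocks with abelian defect group. Livesey and Marchi~\cite{LM} proved that it is trivial for a block with normal abelian defect group in three cases: the inertial quotient is cyclic, it is a product of elementary abelian groups, or it is abelian and the block is principal. They also showed that $\Picent$ can be non-trivial, even when the defect group and inertial quotient are both abelian. In~\cite{LM2} they proved that, for odd $p$, all invertible bimodules of a block with normal defect group have linear source. Our aim is to calculate $\Picent$, with no hypothesis on the structure of the normal defect group.

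Let $b$ have normal defect group $D$ and inertial quotient $L$, lifted to a subgroup of $\Aut(D)$. K\"ulshammer's theorem~\cite{Ku}, recalled in $\S3$, attaches to $b$ a central extension $E$ of $L$. An element $x$ of a subgroup $H\leq L$ is \emph{good in $H$} if its preimages in $E$ commute with the preimages of all elements of $C_H(x)$. We put
\[
R:=\langle\, x \mid x\text{ is good in }I_L(\theta)\text{ for some }\theta\in\Irr(D)\,\rangle\lhd L,
\]
where $I_L(\theta)$ is the stabiliser of $\theta$. We write $\Aut_c(D)$ for the group of class-preserving automorphisms of $D$ and $\Out_c(D):=\Aut_c(D)/\Inn(D)$.

A finite $p'$-group is \emph{of type (N)} if it is nilpotent and satisfies the following.
\begin{itemize}
\item If $p$ is a Fermat or Mersenne prime, its Sylow $2$-subgroup is abelian.
\item If $p=2$, its Sylow $\ell$-subgroup is regular, in the sense of P.~Hall, for every Mersenne prime $\ell$.
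\end{itemize}
We call a $p'$-group \emph{admissible} if it is of type (N) or has order less than $p$. Every abelian $p'$-group is admissible, whatever the prime $p$. Our main result is the following (see Theorem~\ref{thm:formula}).

\begin{thm*}
Let $b$ be a block with normal defect group $D$ and inertial quotient $L$. Then $\Picent(b)$ has a normal subgroup of index prime to $p$ isomorphic to
\[
C_{\Out_c(D)}(L)\times\Hom(L/R,k^\times).
\]
If $L$ is admissible, in particular if $L$ is abelian, this subgroup is all of $\Picent(b)$.
\end{thm*}

So $\Picent(b)$ always has a normal Sylow $p$-subgroup, isomorphic to $C_{\Out_c(D)}(L)$. Recall that an abelian $\ell$-group is homocyclic if it is a direct product of cyclic groups of the same order. From the formula we obtain the next result (see Theorems~\ref{thm:trivial} and~\ref{thm:converse}).

\begin{thm*}
Let $b$ be a block with normal abelian defect group and inertial quotient $L$. Then $\Picent(b)$ is trivial in each of the following cases.
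\begin{enumerate}
\item $L$ is nilpotent and each of its Sylow subgroups is homocyclic or has prime exponent.
\item $L$ is admissible and is generated by its elements of prime order together with its homocyclic Sylow subgroups.
\item $L$ is admissible and $b$ is a principal block.
\end{enumerate}
Conversely, an abelian $p'$-group with a Sylow subgroup that is not homocyclic is the inertial quotient of a block with normal abelian defect group and non-trivial $\Picent$.
\end{thm*}

The first two cases of the theorem of Livesey and Marchi are contained in (1), and the third in (3). Our examples also show that every finite abelian $p'$-group occurs as $\Picent$, and that some hypothesis on $L$ is needed in the formula. Indeed, the condition on Fermat primes cannot be dropped for any such prime, and $|L|<p$ cannot in general be weakened to $|L|<2p$ (Example~\ref{exam:sharp}). We do not know whether the two conditions involving Mersenne primes are necessary.

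We start from the description of trivial source bimodules in~\cite{LM}, and we take from that paper the idea of looking for characters of $D$ with cyclic stabiliser. The main new ingredient is a statement about linear groups, Proposition~\ref{prop:local}. The assertion that the index is prime to $p$ uses the Gluck--Wolf theorem~\cite{GW}, and hence the classification of finite simple groups. Nothing else in the paper does.

We use the following notation. Conjugation by $g$ is $c_g:x\mapsto{}^gx:=gxg^{-1}$. For $N\lhd H$ and $\theta\in\Irr(N)$, the set of irreducible characters of $H$ above $\theta$ is $\Irr(H|\theta)$, and those lying in a block $b$ form $\Irr(b|\theta)$. The idempotent belonging to $\theta$ is $e_\theta$, and $\Phi(D)$ is the Frattini subgroup of $D$. For a group $L$ acting on a vector space, $L_v$ is the stabiliser of a vector $v$ and $C_L(U)$ is the pointwise stabiliser of a subspace $U$.

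In $\S2$ we prove what we need about linear groups. The formula and the triviality results are in $\S3$, and the examples are in $\S4$.

\section{Preliminaries}

Throughout this section $V$ is a finite-dimensional $\FF_p$-vector space. Recall that an $\ell$-group is regular if, for all $x$ and $y$, we have $(xy)^\ell=x^\ell y^\ell c$, where $c$ is a product of $\ell$-th powers of elements of $\langle x,y\rangle'$. Abelian $\ell$-groups and groups of exponent $\ell$ are regular. Type (N) is inherited by subgroups and quotients.

We shall use the following fact several times:
\begin{equation}\label{eq:arith}
\text{if $m>1$ is odd, $a\geq1$ and $m^a+1$ is a power of $2$, then $a=1$.}
\end{equation}
Indeed, for even $a$ we have $m^a+1\equiv2\pmod 4$, and for odd $a$ the integer $(m^a+1)/(m+1)$ is odd.

\begin{lem}\label{lem:structure}
Let $L\leq\GL(V)$ be irreducible, non-cyclic and of type (N), and let $\FF$ be the finite field $\End_L(V)$. Then (A) or (B) holds.
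\begin{itemize}
\item[(A)] $L$ has a cyclic subgroup $A=C_L(A)$ of index $2$, and $V$ can be identified with the field $\EE=\FF_p[A]$. For each $c\in\EE^\times$ there is $y\in\EE^\times$ such that $cy\neq g(y)$ for all $g\in L\setminus A$.
\item[(B)] For some prime $\ell$ the Sylow $\ell$-subgroup $P$ of $L$ is non-abelian and $V=W_0\oplus\dots\oplus W_{\ell-1}$, where $L$ permutes the $W_i$ transitively with kernel $L_0$ of index $\ell$. Moreover, one of the following holds.
\begin{itemize}
\item[(B1)] $\FF^\times$ contains an $\ell'$-element $t\neq1$ stabilising each $W_i$, with $t\in\FF_p$ if $\ell=2$.
\item[(B2)] $p=2$, $L=P$, the group $\FF^\times=Z(L)\leq L_0$ has order $\ell$, and no non-trivial element of $L$ acts trivially on $\ell-1$ of the $W_i$.
\end{itemize}
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $L$ has a normal subgroup $N\cong C_\ell\times C_\ell$. As $Z(L)\leq\FF^\times$ is cyclic, $N$ is not central. So $P$ is non-abelian and $L_0:=C_L(N)$ has index $\ell$. Since $N$ has no faithful irreducible module, $V$ is not homogeneous as an $N$-module. Its homogeneous components are stabilised by $L_0$ and by $\FF$, and are permuted transitively by $L$. This gives the decomposition in (B).

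If there is no such $N$ for any prime, all abelian normal subgroups of $L$ are cyclic. By~\cite[Chapter 5, Theorem 4.10]{Go}, each Sylow subgroup is then cyclic or is a non-abelian dihedral, semidihedral or generalised quaternion $2$-group. So $L$ has a non-abelian Sylow $2$-subgroup and a cyclic subgroup $A=C_L(A)$ of index $2$. Let $s\in L\setminus A$. If $A$ is reducible, then $V=W_0\oplus sW_0$ for an irreducible $A$-submodule $W_0$, and we have the decomposition in (B) with $\ell=2$.

If $A$ is irreducible, identify $V$ with $\EE=\FF_p[A]$. Conjugation by $s$ is an automorphism of $\EE$ of order $2$, so $|\EE|=r^2$ and $s(y)=\gamma y^r$ for some $\gamma\in\EE^\times$. Suppose that $cy\in A\gamma y^r$ for all $y\in\EE^\times$. Comparing with $y=1$ gives $y^{r-1}\in A$ for all $y\in\EE^\times$. Hence $A$ contains the subgroup of $\EE^\times$ of order $r+1$, which is inverted by $s$. As $L$ is nilpotent, the elements of odd order in $A$ are central in $L$. So $r+1$ is a power of $2$, and $p$ is a Mersenne prime by~(\ref{eq:arith}). This contradicts type (N), so (A) holds.

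It remains to obtain (B1) or (B2) from the decompositions above. If $\ell=2$, then $p$ is odd and not a Fermat prime, so (B1) holds. Let $\ell$ be odd and suppose that (B1) fails. Then $\FF^\times$ is an $\ell$-group containing $Z(L)\neq1$. Hence $p=2$ and $L=P$. By~(\ref{eq:arith}), $\FF^\times=Z(L)$ has order $\ell$ and $\ell$ is a Mersenne prime, so $L$ is regular.

Suppose that the normal subgroup $C_L(W_1\oplus\dots\oplus W_{\ell-1})$ of $L_0$ is non-trivial. Then it contains some $x\in Z(L_0)$ of order $\ell$. Let $\tau\in L\setminus L_0$. The conjugates of $x$ generate an elementary abelian group containing $\langle x,\tau\rangle'$, so regularity gives $(x\tau)^\ell=\tau^\ell$. However,
\[
(x\tau)^\ell\tau^{-\ell}=x\cdot{}^\tau x\cdots{}^{\tau^{\ell-1}}x
\]
acts on $W_0$ as $x$ does, and so is non-trivial. This contradiction proves (B2).
\end{proof}

In case (B) we fix $\tau\in P\setminus L_0$ and number the summands so that $W_i=\tau^iW_0$, reading indices modulo $\ell$. Each $W_i$ is an irreducible $L_0$-module. An element of $L$ that stabilises a non-empty proper subset of $\{W_0,\dots,W_{\ell-1}\}$ lies in $L_0$.

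\begin{lem}\label{lem:Omega}
In case (B), let $0\neq v_0\in W_0$ satisfy $L_{v_0}=C_L(W_0)$, and put $\Omega:=Pv_0$.
\begin{enumerate}
\item If $w\in Lv_0\cap W_i$, then $L_w=C_L(W_i)\leq P$.
\item If $g\in L$ and $g\Omega\cap\Omega\neq\emptyset$, then $g\in P$.
\item If $c\in\FF^\times$ is an $\ell'$-element and $c\Omega\cap\Omega\neq\emptyset$, then $c=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The equality in (1) follows by conjugation. An $\ell'$-element of $C_L(W_i)$ commutes with $\tau$ and so acts trivially on $V$, which gives the inclusion. In (2), some element of $PgP$ fixes $v_0$ and so lies in $P$. In (3), we have $cw=aw$ for some $w\in\Omega$ and $a\in P$. Since $c$ commutes with $a$, we get $c^{|P|}w=w$, and so $c=1$.
\end{proof}

Regular orbits of nilpotent linear groups, and the part played by Fermat and Mersenne primes, are a classical subject, studied by Passman, Berger and Hargraves among others (see~\cite{Pa,Ha}). Part (1) of the next lemma is a result of this kind. We include a proof for the hypotheses used here.

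\begin{lem}\label{lem:orbit}
Let $L\leq\GL(V)$.
\begin{enumerate}
\item If $L$ is of type (N), then $L_v=1$ for some $v\in V$.
\item If $L$ is admissible and $U$ is a subspace of $V$, then $C_L(U)=L_v$ for some $v\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $\dim V$. If $V$ is a direct sum of two non-zero submodules, add the vectors obtained for the groups induced on the summands. So let $V$ be irreducible. If $L$ is cyclic, any non-zero vector will do. In case (A), take the element $y$ belonging to $c=1$.

In case (B), induction gives $v_0$ as in Lemma~\ref{lem:Omega}. Put $v_i:=\tau^iv_0$ for $0\leq i<\ell$. In case (B2), take $v=v_1+\dots+v_{\ell-1}$. In case (B1), take $v=tv_0+v_1+\dots+v_{\ell-1}$. Then $L_v\cap L_0=1$, so $L_v\leq P$. A non-trivial element of $L_v$ would send $tv_0$ to some $v_j$, contrary to Lemma~\ref{lem:Omega}(3).

(2) Put $H:=C_L(U)$. If $|L|<p$, the proper subspaces $C_U(g)$, for $g\in L\setminus H$, contain fewer than $|U|$ vectors in total, and any remaining $v\in U$ will do. Let $L$ be of type (N). The group $N_L(H)/H$ acts faithfully on $C_V(H)\supseteq U$. By (1) there is $v\in C_V(H)$ with $L_v\cap N_L(H)=H$. Thus $H$ is self-normalising in the nilpotent group $L_v$, and so $L_v=H$.
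\end{proof}

Let $L\leq\GL(V)$. We call $\psi\in N_{\GL(V)}(L)$ \emph{locally inner} for $L$ if the following hold for every $v\in V$.
\begin{itemize}
\item[(L1)] $\psi v\in Lv$.
\item[(L2)] If $x\in L_v$ and $C_{L_v}(x)$ is cyclic, then there is $g\in L$ with $\psi v=gv$ and ${}^\psi x={}^gx$.
\end{itemize}
If $\psi$ is locally inner, so is $h\psi$ for every $h\in L$. We refer to this replacement as \emph{adjusting} $\psi$. Note that if $\psi v=v$ and $L_v$ is cyclic, then $\psi$ centralises $L_v$ by (L2).

For abelian $L$ centralised by $\psi$, the next result is contained in~\cite[Lemma 2.3(5)]{LM}.

\begin{prop}\label{prop:local}
Let $L\leq\GL(V)$ be admissible and let $\psi$ be locally inner for $L$. Then $\psi\in L$.
\end{prop}

\begin{proof}
By (L1), $V$ is the union of the subspaces $\ker(\psi-g)$ for $g\in L$. If $|L|<p$, one of them must be $V$. So we assume that $L$ is of type (N) and $V\neq0$, and use induction on $\dim V$.

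\medskip\noindent\emph{Step 1: reduction to case (B).}
Suppose that $V=V_1\oplus V_2$ for non-zero submodules $V_1$ and $V_2$. Both are $\psi$-stable by (L1). By Lemma~\ref{lem:orbit}(1) there are $v_i\in V_i$ with $L_{v_i}=C_L(V_i)$. Adjust $\psi$ so that it fixes $v_1+v_2$, and hence both $v_i$. The group $T:=L_{v_2}$ is normalised by $\psi$ and acts faithfully on $V_1$. For $w\in V_1$ we have $L_{w+v_2}=T_w$, and any $g\in L$ with $g(w+v_2)=\psi(w+v_2)$ lies in $T$. So $\psi|_{V_1}$ is locally inner for $T$. By induction it agrees with an element of $T$. This element fixes $v_1$ and is therefore trivial on $V_1$. By symmetry $\psi$ is also trivial on $V_2$, so $\psi=1$.

Now let $V$ be irreducible. If $L$ is cyclic, then (L2) at $v=0$ shows that $\psi$ lies in the field $\End_L(V)$, which contains $L$. Then (L1) at any non-zero vector gives $\psi\in L$. In case (A), apply (L2) at $v=0$ to a generator of $A$. After adjusting, $\psi$ centralises $A$, so it is multiplication by some $c\in\EE^\times$. For the corresponding $y$, (L1) gives $cy\in Ay$, and so $\psi\in A$.

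From now on we are in case (B). By Lemma~\ref{lem:orbit}(1) we may choose $v_0$ and $\Omega$ as in Lemma~\ref{lem:Omega}. Put $v_i:=\tau^iv_0$ for $0\leq i<\ell$, and $v:=v_0+\dots+v_{\ell-1}$. Then $L_v\cap L_0=1$, so $L_v$ has order $1$ or $\ell$. By (L1), the subspace $\psi W_i$ is contained in $W_0\cup\dots\cup W_{\ell-1}$. As the sum of the $W_j$ is direct, it is contained in a single $W_j$. Thus $\psi$ permutes the $W_i$.

\medskip\noindent\emph{Step 2: case (B2) with $|W_0|=\ell+1$.}
Here $W_i=\FF v_i$, the group $L_0$ consists of diagonal matrices over $\FF$, and $C_L(\tau)=\langle\tau\rangle\FF^\times$ with $\tau^\ell\in\FF^\times$. If $\tau^\ell\neq1$, then $C_L(\tau)$ is cyclic. If $\tau^\ell=1$, then $L_v=\langle\tau\rangle$. So (L2), at $0$ or at $v$, allows us to adjust $\psi$ to commute with $\tau$. Now $C_L(\tau)$ is transitive on the non-zero vectors of $\bigcup_iW_i$, so we may also assume that $\psi v_0=v_0$. Then $\psi$ fixes every $v_i$. Conjugation by $\psi$ induces an automorphism $y\mapsto y^r$ of $\FF$. Hence
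\[
\psi\Big(\sum_i a_iv_i\Big)=\sum_ia_i^rv_i\quad(a_i\in\FF),\qquad{}^\psi x=x^r\quad(x\in L_0).
\]
Put $u_j:=v_0+\dots+v_j$. As $L$ is non-abelian, $L_0\neq\FF^\times$, and so $L_{u_0}\neq1$. By (B2), $L_{u_{\ell-2}}=1$. Choose $j<\ell-2$ with $L_{u_j}\neq1$ and $L_{u_{j+1}}=1$. Then $L_{u_j}\leq L_0$ acts faithfully on $W_{j+1}$ and so has order $\ell$. By (L2), $\psi$ centralises it. Therefore $r\equiv1\pmod\ell$ and $\psi=1$. We exclude this case from now on.

\medskip\noindent\emph{Step 3: $\psi$ can be adjusted to fix $v$ and act trivially on $W_0$.}
Put $v':=v-v_0$ and adjust $\psi$ so that $\psi v'=v'$. Then $\psi$ stabilises $W_0$ and normalises
\[
T:=L_{v'}=C_L(W_1\oplus\dots\oplus W_{\ell-1})\leq P,
\]
which acts faithfully on $W_0$. By induction it is enough to show that $\psi|_{W_0}$ is locally inner for $T$, since we can then adjust $\psi$ by an element of $T$.

We first verify (L1). Call $w\in W_0$ \emph{bad} if $\psi w\notin Tw$, and suppose that $w$ is bad. There is $g\in L$ with
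\begin{equation}\label{eq:bad}
g(w+v')=\psi w+v'.
\end{equation}
If $g$ were in $L_0$, we would have $g\in T$ and $gw=\psi w$. So $g\notin L_0$.

Let $\ell=2$. Then (B1) holds, and $tw$ is also bad because $t\in\FF_p$. So there are $g,g'\in L$ with
\[
gw=v_1,\qquad gv_1=\psi w,\qquad g'(tw)=v_1,\qquad g'v_1=t\psi w.
\]
The element $h:=g^{-1}g'$ satisfies $hv_1=tv_1$ and $hw=t^{-1}w$, whence $({}^gh)v_1=t^{-1}v_1$. Thus $h\cdot{}^gh\in L_{v_1}\leq P$. This says that $hP$ is conjugate to its inverse in the group $L/P$ of odd order, so $h\in P$. Now $tv_1\in\Omega$, contrary to Lemma~\ref{lem:Omega}(3).

Let $\ell$ be odd, and say $gW_0=W_m$. Choose $i\not\equiv0,-m\pmod\ell$. Comparing components in~(\ref{eq:bad}) gives
\[
gv_i=v_{i+m},\qquad gw=v_m,\qquad gv_{-m}=\psi w.
\]
By Lemma~\ref{lem:Omega}(2), $g\in P$. Hence both $w$ and $\psi w$ lie in $\Omega$, and this holds for every bad $w$.

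In case (B1), Lemma~\ref{lem:Omega}(3) gives $tw\notin\Omega$. So $tw$ is not bad, say $\psi(tw)=atw$ with $a\in T$. Now $t':={}^\psi t$ is an $\ell'$-element of $\FF^\times$, and $t^{-1}t'\psi w=aw\in\Omega$. By Lemma~\ref{lem:Omega}(3) again, $t'=t$. So $\psi w=aw$, a contradiction.

In case (B2), we have $T=1$, so $\psi$ fixes every vector of $W_0\setminus\Omega$. The set $\Omega\cap W_0=L_0v_0$ has $\ell$-power size. If it were all of $W_0\setminus\{0\}$, then~(\ref{eq:arith}) would give $|W_0|=\ell+1$, which has been excluded. So the $L_0$-stable set $W_0\setminus\Omega$ contains a non-zero vector, and it spans the irreducible module $W_0$. Thus $\psi w=w$, again a contradiction. This proves (L1).

For (L2), let $w\in W_0$. If $w\in Lv_0$, then $T_w=1$ by Lemma~\ref{lem:Omega}(1), and (L2) at $w$ reduces to (L1). Suppose that $w\notin Lv_0$, and let $g\in L$ satisfy $g(w+v')\in W_0+v'$. If $gW_0=W_m\neq W_0$, then $gw=v_m$, which is impossible. So $g\in L_0$, and hence $g\in T$. In particular $L_{w+v'}=T_w$, and (L2) for $L$ at $w+v'$ gives (L2) for $T$ at $w$.

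\medskip\noindent\emph{Step 4: conclusion.}
By Step 3 we may assume that $\psi$ fixes $v$ and is trivial on $W_0$. If $L_v$ has order $\ell$, then it permutes the $W_i$ transitively and, by (L2), commutes with $\psi$. So $\psi=1$.

Suppose that $L_v=1$. The only property of the $v_j$ used in Step 3 was that $v_j\in\Omega\cap W_j$, so that step applies with any $W_i$ in place of $W_0$. Hence there is $h_i\in L$ such that $h_i\psi$ fixes $v$ and is trivial on $W_i$. But then $h_i\in L_v=1$. So $\psi$ is trivial on every $W_i$.
\end{proof}

\section{Calculating $\Picent$}

Let $b$ be a block with normal defect group $D$ and inertial quotient $L\leq\Aut(D)$. By~\cite[Theorem A]{Ku} (see also~\cite[Theorem 6.14.1]{Li}), $b$ is Morita equivalent to
\[
B:=\cO Ge_\varphi,\qquad G:=D\rtimes E.
\]
Here $E$ is a $p'$-group, $Z:=C_E(D)$ is cyclic and central, $E/Z=L$, and $\varphi\in\Irr(Z)$ is faithful. This is the extension $E$ used to define $R$. If $b$ is a principal block, then we may take $Z=1$. Since $\Picent$ is a Morita invariant, we work with $B$.

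It is convenient to enlarge $Z$. We replace $E$ by the subgroup of $B^\times$ generated by $Ee_\varphi$ and the $|E|$-th roots of unity in $\cO$, and $Z$ by this group of roots of unity. This changes neither $B$ nor $L$ nor the good elements. So we may assume that the exponent of $E$ divides $|Z|$. We identify $G$ with $Ge_\varphi\leq B^\times$, and write $\tilde x\in E$ for a preimage of $x\in L$. Then $B=\bigoplus_{x\in L}\cO D\tilde x$. Put
\begin{align*}
\cA&:=\{\alpha\in\Aut(G)\mid\alpha(E)=E\text{ and $\alpha$ is trivial on $Z$}\},\\
\cA_c&:=\{\alpha\in\cA\mid\alpha\text{ fixes every character in }\Irr(B)\},\\
\cI&:=\{c_g\mid g\in C_D(L)\times E\}\leq\cA_c.
\end{align*}

\begin{prop}\label{prop:aut}
$\Picent(B)\cong\cA_c/\cI$.
\end{prop}

\begin{proof}
Each $\alpha\in\cA$ extends to an algebra automorphism of $B$. Write ${}_\alpha B$ for the bimodule $B$ with its left action twisted by $\alpha$. Then $\alpha\mapsto{}_{\alpha^{-1}}B$ is a homomorphism $\cA_c\to\Picent(B)$. Its kernel consists of those $\alpha$ that are inner on $B$.

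Let $M\in\Picent(B)$. As $D$ is a normal defect group and $M$ fixes the characters with $D$ in their kernel, $M$ has trivial source by~\cite[Propositions 4.3 and 4.4]{EL}. By~\cite[Proposition 3.1]{LM}, in which $D$ is an arbitrary $p$-group, an invertible $B$-$B$-bimodule with trivial source is isomorphic to ${}_\alpha B$ for an algebra automorphism $\alpha$ that stabilises $D$ and permutes the lines $\cO\tilde x$. For $g\in E$ we thus have $\alpha(g)=\zeta h$, with $\zeta\in\cO^\times$ and $h\in E$. Taking $|Z|$-th powers shows that $\zeta\in Z$. So $\alpha\in\cA$, and then $\alpha\in\cA_c$. Hence the homomorphism is surjective.

Clearly $\cI$ lies in the kernel. For the converse we use an argument going back to Coleman~\cite{Co}. Let $\alpha\in\cA$ be conjugation by $u=\sum_{x\in L}u_x\tilde x\in B^\times$, where $u_x\in\cO D$. As $\cO D$ is local and $J(\cO D)B\subseteq J(B)$, some $u_x$ is a unit. Changing $\alpha$ by an element of $\cI$, we may assume that $u_1$ is a unit.

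For $d\in D$ we have $u_1d=\alpha(d)u_1$. So the coefficients of $u_1$ are constant on the orbits of the action of $D$ on itself given by $a\mapsto\alpha(d)ad^{-1}$. The augmentation of $u_1$ is a unit, so there is a fixed point $a$. This means that $\alpha|_D=c_a|_D$. Since $\alpha|_D$ normalises $L$, we have $[\alpha|_D,L]\leq L\cap\Inn(D)=1$. So $L$ fixes $aZ(D)$, and by coprime action we may take $a\in C_D(L)$.

Replacing $u$ by $ua^{-1}$, we may now assume that $\alpha$ is trivial on $D$, with $u_1$ still a unit. For $g\in E$ it follows that $\alpha(g)=\zeta g$, where $\zeta\in C_E(D)=Z$. Comparing components in $ug=\zeta gu$ gives $u_1=\zeta\cdot{}^gu_1$, and taking augmentations gives $\zeta=1$. So $\alpha=1$.
\end{proof}

Every $\theta\in\Irr(D)$ lies below a character of $B$. So each element of $\cA_c$ stabilises every $L$-orbit on $\Irr(D)$. The following lemma is standard Clifford theory.

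\begin{lem}\label{lem:clifford}
Let $\alpha\in\cA$ fix $\theta\in\Irr(D)$, and put $I:=I_E(\theta)$. Then $\alpha$ fixes every character in $\Irr(B|\theta)$ if and only if $\alpha(\tilde x)$ is $I$-conjugate to $\tilde x$ whenever $x$ is good in $I_L(\theta)$.
\end{lem}

\begin{proof}
By~\cite[Corollary 8.16]{Is}, $\theta$ has a unique extension to $DI/Z$ whose determinant has $p$-power order. Its inflation $\hat\theta$ to $DI$ is therefore fixed by $\alpha$. By the theorems of Clifford and Gallagher~\cite[6.11 and 6.17]{Is}, the map $\eta\mapsto(\hat\theta\eta)\uparrow_{DI}^G$ is a bijection $\Irr(I|\varphi)\to\Irr(B|\theta)$, and it commutes with $\alpha$. So the first condition says that $\alpha$ is trivial on $Z(KIe_\varphi)$.

This centre is spanned by the elements $s_C:=\sum_{g\in C}ge_\varphi$, where $C$ runs over the conjugacy classes of $I$. Let $\tilde x\in C$. If $x$ is not good in $I_L(\theta)$, then $zC=C$ for some $1\neq z\in Z$, and so $s_C=0$. If $x$ is good, then $C$ and $\alpha(C)$ both map injectively to $L$. In this case $s_{\alpha(C)}=s_C$ if and only if $\alpha(C)=C$.
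\end{proof}

For the rest of the section let $V:=\Irr(D/\Phi(D))\subseteq\Irr(D)$, regarded as an $\FF_p$-vector space. The kernel $S$ of the action of $\Aut(D)$ on $V$ is a $p$-group, by Burnside's theorem~\cite[Chapter 5, Theorem 1.4]{Go}. So we may also regard $L$ as a subgroup of $\GL(V)$.

\begin{thm}\label{thm:formula}
Let $b$ be a block with normal defect group $D$ and inertial quotient $L$. There is a normal subgroup $N$ of $\Picent(b)$ with the following properties.
\begin{enumerate}
\item $N\cong C_{\Out_c(D)}(L)\times\Hom(L/R,k^\times)$.
\item If $L$ is admissible, then $N=\Picent(b)$.
\item In all cases, the index of $N$ is prime to $p$.
\end{enumerate}
\end{thm}

\begin{proof}
The action on $V$ gives a homomorphism $\rho:\cA\to N_{\GL(V)}(L)$ with $\rho(\cI)=L$. Conjugation by $\rho(\alpha)$ is the automorphism of $L=E/Z$ induced by $\alpha$. Put $\cA_0:=\cA_c\cap\ker\rho$ and, using Proposition~\ref{prop:aut}, $N:=\cA_0\cI/\cI$. Then
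\[
\Picent(b)/N\cong\rho(\cA_c)/L.
\]

(1) Let $\alpha\in\ker\rho$ and $\sigma:=\alpha|_D$. Then $[\sigma,L]\leq S\cap L=1$, so $\alpha$ is trivial on $E/Z$. Hence there is $\lambda\in\Hom(L,Z)$ with
\[
\alpha(d\tilde x)=\sigma(d)\lambda(x)\tilde x\qquad(d\in D,\ x\in L).
\]
Conversely, every pair $(\sigma,\lambda)\in C_S(L)\times\Hom(L,Z)$ defines an element of $\ker\rho$ in this way, and we identify $\ker\rho$ with this direct product. The factors have coprime orders, so $\cA_0$ is the product of its intersections with them.

Suppose that $(\sigma,1)\in\cA_c$. Then the $p$-element $\sigma$ stabilises each $L$-orbit on $\Irr(D)$. These orbits have length prime to $p$, so $\sigma$ has a fixed point on each. As $\sigma$ commutes with $L$, it fixes all of $\Irr(D)$, that is, $\sigma\in\Aut_c(D)$. Conversely, if $\sigma\in C_{\Aut_c(D)}(L)$, then $\sigma\in S$, and $(\sigma,1)\in\cA_c$ by Lemma~\ref{lem:clifford}.

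The automorphism $(1,\lambda)$ fixes every $\theta\in\Irr(D)$. If $x$ is good in $I_L(\theta)$, then $\lambda(x)\tilde x$ is $I_E(\theta)$-conjugate to $\tilde x$ exactly when $\lambda(x)=1$. By Lemma~\ref{lem:clifford}, $(1,\lambda)\in\cA_c$ if and only if $\lambda$ is trivial on $R$. Thus
\[
\cA_0=C_{\Aut_c(D)}(L)\times\Hom(L/R,Z).
\]
By coprime action we have
\[
\cA_0\cap\cI=\{c_a\mid a\in C_D(L)\}=C_{\Inn(D)}(L)\times1
\]
and $C_{\Aut_c(D)}(L)/C_{\Inn(D)}(L)\cong C_{\Out_c(D)}(L)$. Finally, $\Hom(L/R,Z)\cong\Hom(L/R,k^\times)$, because the exponent of $L$ divides $|Z|$.

(2) Let $\alpha\in\cA_c$ and $\theta\in V$. There is $g\in E$ such that $c_g^{-1}\alpha$ fixes $\theta$, so $\rho(\alpha)$ satisfies (L1). An element of $L_\theta$ with cyclic centraliser in $L_\theta$ is good in $L_\theta$, since a cyclic subgroup of $L$ has abelian preimage in $E$. So Lemma~\ref{lem:clifford}, applied to $c_g^{-1}\alpha$, shows that $\rho(\alpha)$ satisfies (L2). By Proposition~\ref{prop:local}, $\rho(\alpha)\in L$.

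(3) We use the following theorem of Gluck and Wolf~\cite{GW}, extended to all finite groups in~\cite{NT}. If $H$ is $p$-solvable, $Y\lhd H$, $\mu\in\Irr(Y)$ and $p\nmid\chi(1)/\mu(1)$ for all $\chi\in\Irr(H|\mu)$, then $H/Y$ has abelian Sylow $p$-subgroups.

Let $\alpha\in\cA_c$ be a $p$-element. Put $\bar G:=G/\Phi(D)$ and $H:=\bar G\rtimes\langle\alpha\rangle$, a $p$-solvable group. The characters in $\Irr(\bar G|\varphi)$ have degree prime to $p$, by It\^o's theorem~\cite[6.15]{Is}. They are $\alpha$-stable and $H/\bar G$ is cyclic, so each character in $\Irr(H|\varphi)$ is an extension of one of them. Hence the Sylow $p$-subgroup $(D/\Phi(D))\rtimes\langle\alpha\rangle$ of $H/Z$ is abelian, and $\rho(\alpha)=1$. So $\rho(\cA_c)$ is a $p'$-group.
\end{proof}

To apply the formula we need elements that lie in $R$ for every choice of $D$ and $E$. The treatment of homocyclic groups below adapts the argument for elementary abelian groups in the proof of~\cite[Theorem 3.2]{LM}.

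\begin{prop}\label{prop:R}
If $L$ is admissible, then $R$ contains every element of $L$ of prime order and every homocyclic Sylow subgroup of $L$.
\end{prop}

\begin{proof}
Let $\ell$ be a prime. We first prove the following.
\begin{itemize}
\item[($*$)] If $x\in L\setminus R$ is an $\ell$-element, then some $\ell$-element $y\in C_L(x)$ acts trivially on $C_V(x)$ and has $\langle x,y\rangle$ non-cyclic.
\end{itemize}
Put $H:=C_L(C_V(x))$. By Lemma~\ref{lem:orbit}(2), $H=I_L(\theta)$ for some $\theta\in V$. So $x$ is not good in $H$, and the homomorphism $C_H(x)\to Z$, $y\mapsto[\tilde x,\tilde y]$, is non-trivial. Its image has exponent dividing the order of $x$, so it is non-trivial on some $\ell$-element $y$. Then $\langle x,y\rangle$ is not cyclic, which proves ($*$).

Suppose that some $x\in L\setminus R$ has order $\ell$, and choose such an $x$ with $\dim C_V(x)$ maximal. Take $y$ as in ($*$), and let $A\cong C_\ell\times C_\ell$ be the subgroup of $\langle x,y\rangle$ generated by its elements of order $\ell$. Then $x\in A$ and $C_V(A)=C_V(x)$. As $A$ is faithful on $V$, there are non-trivial irreducible $A$-submodules $U_1$ and $U_2$ with distinct kernels $\langle x_1\rangle$ and $\langle x_2\rangle$, both of order $\ell$. Now $C_V(x_i)\supseteq C_V(x)\oplus U_i$, so $x_i\in R$ by maximality. Hence $x\in A=\langle x_1,x_2\rangle\leq R$, a contradiction.

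Next let $P\cong(C_{\ell^e})^n$ be a non-trivial Sylow subgroup of $L$. Write $V=U_1\oplus\dots\oplus U_m$ as a sum of irreducible $P$-modules. Each $P/C_P(U_j)$ is cyclic, so $C_P(U_j)=\ker\chi_j$ for some $\chi_j\in\Irr(P)$. These kernels intersect trivially, so the $\chi_j$ generate $\Irr(P)$. By the Burnside basis theorem, we may renumber so that $\chi_1,\dots,\chi_n$ already generate it. Then $(\chi_1,\dots,\chi_n)$ embeds $P$ in a product of $n$ cyclic groups of order $\ell^e$, and is an isomorphism by comparison of orders. Therefore
\[
P=\langle x_1\rangle\times\dots\times\langle x_n\rangle,\qquad\text{where }\langle x_i\rangle=\bigcap_{j\leq n,\ j\neq i}C_P(U_j).
\]
In particular, $C_P(C_V(x_i))=\langle x_i\rangle$. Suppose that $x_i\notin R$, and take $y$ as in ($*$). The group $C_L(x_i)$ stabilises $C_V(x_i)$ and has $P$ as a Sylow $\ell$-subgroup. After conjugating in this group, we may assume that $y\in P$. Then $y\in\langle x_i\rangle$, a contradiction. So $P\leq R$.
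\end{proof}

\begin{thm}\label{thm:trivial}
Let $b$ be a block with normal defect group $D$ and inertial quotient $L$. Suppose that one of the following holds.
\begin{enumerate}
\item $L$ is nilpotent and each of its Sylow subgroups is homocyclic or has prime exponent.
\item $L$ is admissible and is generated by its elements of prime order together with its homocyclic Sylow subgroups.
\item $L$ is admissible and $b$ is a principal block.
\end{enumerate}
Then $\Picent(b)\cong C_{\Out_c(D)}(L)$. In particular, $\Picent(b)$ is trivial if $D$ is abelian.
\end{thm}

\begin{proof}
In case (1), the Sylow $2$-subgroup of $L$ is abelian and all Sylow subgroups are regular. So $L$ is of type (N), and (2) holds. In case (2), $R=L$ by Proposition~\ref{prop:R}. In case (3), the extension $E$ splits, so every element is good in $L=I_L(1_D)$, and again $R=L$. Now apply Theorem~\ref{thm:formula}.
\end{proof}

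\section{Examples of non-trivial $\Picent$}

Our first family extends that of~\cite[Proposition 4.3]{LM}, which is essentially the case $r=1$ with $m_1=n_1$ prime. Non-trivial elements of $\Picent$ were exhibited there, and Theorem~\ref{thm:formula} now gives the whole group.

\begin{prop}\label{prop:family}
Let $m_1,n_1,\dots,m_r,n_r$ be positive integers prime to $p$. There is a block $B$, with normal elementary abelian defect group and inertial quotient $L$, such that
\[
L\cong\prod_{j=1}^r(C_{m_jn_j}\times C_{n_j})\qquad\text{and}\qquad\Picent(B)\cong\prod_{j=1}^rC_{\gcd(m_j,n_j)}.
\]
\end{prop}

\begin{proof}
First let $r=1$, and drop the subscripts. Put
\[
E:=(\langle z\rangle\times\langle g\rangle)\rtimes\langle h\rangle\cong(C_n\times C_{mn})\rtimes C_n,\qquad{}^hz=z,\quad{}^hg=gz,
\]
and let $\varphi$ be a faithful linear character of $Z:=\langle z\rangle$. Choose a power $q$ of $p$ such that $\FF_q^\times$ has an element $\omega$ of order $mn$. Let $z$, $g$ and $h$ act on $D:=\FF_q\oplus\FF_q$ as multiplication by $(1,1)$, $(\omega,\omega)$ and $(1,\omega^m)$ respectively. Then $C_E(D)=Z$, and $B:=\cO(D\rtimes E)e_\varphi$ is a block with defect group $D$ and inertial quotient $L=E/Z$. We also write $g$ and $h$ for their images in $L$.

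On each of the two summands of $D$, an element of $L$ either acts trivially or fixes no non-trivial character. So the groups $I_L(\theta)$ are
\[
L,\qquad\langle h\rangle,\qquad\langle g^{-m}h\rangle,\qquad1.
\]
The last three are cyclic, so all their elements are good in them. The good elements of $L$ itself form $Z(E)/Z=\langle g^n\rangle$. Hence $R=\langle g^m,g^n,h\rangle$ and $L/R\cong C_{\gcd(m,n)}$.

For general $r$, carry out this construction for each $j$. Put $D:=\prod_jD_j$, and let $E$ be the quotient of $\prod_jE_j$ by the kernel of the character $\varphi_1\otimes\dots\otimes\varphi_r$ of $\prod_jZ_j$. The stabiliser in $L=\prod_jL_j$ of $\theta_1\otimes\dots\otimes\theta_r$ is $\prod_jI_{L_j}(\theta_j)$. An element is good in this group if and only if each component is good in the corresponding factor. So $R=\prod_jR_j$, and Theorem~\ref{thm:formula} gives the result.
\end{proof}

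\begin{thm}\label{thm:converse}
Let $A$ be a finite abelian $p'$-group.
\begin{enumerate}
\item All blocks with normal abelian defect group and inertial quotient isomorphic to $A$ have trivial $\Picent$ if and only if every Sylow subgroup of $A$ is homocyclic.
\item $A\cong\Picent(b)$ for some block $b$ with normal abelian defect group and abelian inertial quotient.
\end{enumerate}
\end{thm}

\begin{proof}
(1) One direction is contained in Theorem~\ref{thm:trivial}. If the Sylow $\ell$-subgroup of $A$ is not homocyclic, then
\[
A\cong C_{\ell^e}\times C_{\ell^f}\times C_{m_2}\times\dots\times C_{m_r}
\]
with $e>f\geq1$. Apply Proposition~\ref{prop:family} with $m_1=\ell^{e-f}$, $n_1=\ell^f$ and $n_j=1$ for $j\geq2$.

(2) Write $A\cong\prod_jC_{n_j}$ and apply Proposition~\ref{prop:family} with $m_j=n_j$.
\end{proof}

We end by showing that the subgroup $N$ of Theorem~\ref{thm:formula} can be proper for groups that are close to being admissible. The examples are Frobenius groups with non-inner class-preserving automorphisms. This source of such automorphisms is due to Hertweck~\cite{He}, and it also underlies~\cite[Proposition 4.2]{LM}.

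\begin{prop}\label{prop:frobenius}
Let $q$ be a power of $p$, let $\omega\in\FF_q^\times$ with $\omega^2\neq1$, and let $L$ be a $p'$-subgroup of $\SL_2(q)$ containing $q+1$ elements with eigenvalue $\omega$. Let $D$ be the dual of the $\FF_pL$-module $V=\FF_q^2$. Then the principal block $\cO(D\rtimes L)$ has $N=1$ and non-trivial $\Picent$.
\end{prop}

\begin{proof}
We have $N=1$ because $D$ is abelian and $R=L$. An element of $\SL_2(q)$ fixing a non-zero vector is a $p$-element, so $L$ acts freely on $V\setminus\{0\}$. The $q+1$ given elements therefore have distinct $\omega$-eigenspaces, and these are all the $\FF_q$-lines of $V$. So $\omega v\in Lv$ for all $v\in V$.

In the notation of $\S3$ we have $E=L\times Z$ and $V=\Irr(D)$. Let $\alpha\in\cA$ be trivial on $E$ and induce multiplication by $\omega$ on $V$. It fixes the characters above $1_D$. If $\theta\neq1_D$, then $I_E(\theta)=Z$ and $c_g^{-1}\alpha$ fixes $\theta$ for some $g\in E$. By Lemma~\ref{lem:clifford}, $\alpha$ fixes the characters above $\theta$ too. So $\alpha\in\cA_c$. Finally, $\rho(\alpha)$ has determinant $\omega^2\neq1$ over $\FF_q$, so $\alpha\notin\cI$.
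\end{proof}

\begin{exam}\label{exam:sharp}
Let $q\equiv1\pmod4$ and $\omega^2=-1$. The monomial matrices in $\SL_2(q)$ form a group $L$ of order $2(q-1)$. Its $q-1$ antidiagonal elements and two of its diagonal elements have eigenvalue $\omega$, so Proposition~\ref{prop:frobenius} applies. Taking $q=p$ shows that the bound $|L|<p$ cannot be replaced by $|L|<2p$ when $p\equiv1\pmod4$. If $q=p\geq5$ is a Fermat prime, or if $q=9$, then $L$ is a $2$-group. So for every Fermat prime $p$ the formula fails for some nilpotent inertial quotient.

The proposition also applies to $L=\SL_2(3)\leq\SL_2(7)$ with $\omega=2$, as $L$ has eight elements of order $3$. These generate $L$, so admissibility cannot be omitted from Theorem~\ref{thm:trivial}(2) either.
\end{exam}

\end{document}
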